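\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lc}{\mathsf{L}}
\newcommand{\Rc}{\mathsf{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Limit Measures and $\mu$-Limit Sets of\\ Reversible Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a computable Bernoulli measure with full support, on any finite alphabet. We characterize the $\mu$-limit sets of reversible cellular automata on this alphabet, and their limit measures without full support. Computability and entropy are the only obstructions. A measure without full support is reached from $\mu$ if and only if it is limit-computable and its entropy is at least that of $\mu$. The analogous statement holds for connected sets of limit measures. Surjective automata reach nothing more than reversible ones. In particular, a transitive sofic shift is the $\mu$-limit set of a reversible automaton exactly when its entropy is at least that of $\mu$.
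\end{abstract}

\section{Introduction}

A cellular automaton (CA) updates all the symbols of a bi-infinite word at once, by a single local rule. When a CA $F$ starts from a random configuration of law $\mu$, its long-term behavior is described by the accumulation points of the measures $F^t\mu$. A coarser description is the $\mu$-limit set of K\r{u}rka and Maass~\cite{KM}, which records the words whose probability does not tend to zero.

For general CA these objects are well understood. Following~\cite{BPT,BDS}, Boyer, Delacourt, Poupet, Sablik and Theyssier~\cite{BDPST} proved that $\mu$-limit languages are exactly the sets of words that persist along a computable sequence of words. Hellouin de Menibus and Sablik~\cite{HS} showed that limit measures are exactly the limit-computable ones, and they characterized the connected sets of limit measures. Delacourt and Hellouin de Menibus~\cite{DH} did the same in higher dimensions.

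All these constructions erase the initial configuration, so they say nothing about surjective or reversible CA. That case is raised in the last section of~\cite{BDPST}: a surjective CA preserves the uniform measure, but what can it do to other measures? Hellouin de Menibus, Salo and T\"orm\"a~\cite{HST} ask whether it can make even one word disappear from a Bernoulli measure with full support. They show that a word can disappear under a sequence of different reversible CA, or from a suitable non-Bernoulli measure, and they leave the question open.

Here we determine what can be reached. There are two obstructions. A limit of computable measures is limit-computable, and a surjective CA cannot lose entropy. We prove that there is no other.

\begin{theorem}\label{thm:intro}
Let $\mu$ be a computable Bernoulli measure with full support on $A^\Z$, and let $\nu$ be a shift-invariant measure on $A^\Z$ without full support. The following are equivalent:
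\begin{enumerate}
\item $F^t\mu\to\nu$ for some reversible CA $F$ on $A^\Z$;
\item $F^t\mu\to\nu$ for some surjective CA $F$ on $A^\Z$;
\item $\nu$ is limit-computable and $h(\nu)\geq h(\mu)$.
\end{enumerate}
\end{theorem}

The alphabet is arbitrary, and no auxiliary symbol is used. The convergence holds along all times, and the critical case $h(\nu)=h(\mu)$ is included. The assumption on the support of $\nu$ cannot be removed (Remark~\ref{rem:full}). For $\mu$-limit sets we obtain a characterization with no such restriction. It shows in particular that the question of~\cite{HST} has a counterexample for every non-uniform Bernoulli measure.

After the definitions, the paper proceeds as follows:
\begin{itemize}
\item Section~\ref{sec:constr} contains the construction, stated as a general realization result (Theorem~\ref{thm:main});
\item Section~\ref{sec:char} derives the characterizations of limit measures, of connected sets of limit measures and of $\mu$-limit sets;
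\item Section~\ref{sec:recap} compares them with the results for general CA.
\end{itemize}

Several ingredients have earlier sources. Following a computable sequence of words is the strategy of~\cite{BDPST,HS}. Recoding typical blocks into blocks that avoid a word is the idea of~\cite[Theorem~1]{HST}, and hierarchies of rare markers are familiar from finitary coding~\cite{KS}. We use the reversible simulations of~\cite{Ben,LMT}, and the standard device of running a machine backwards when it halts (see~\cite{KO}). Lemma~\ref{lem:history} adapts the rearrangement of reversible concurrent computations due to Danos and Krivine~\cite{DK}. The new part is a way for reversible machines to emerge from a random configuration and to remove all the malformed machines around them, without erasing anything.

\section{Definitions}

\subsection{Words and Measures}

The alphabet $A$ is finite and contains $0$ and $1$. Elements of $\Z$ are called \emph{sites}. Logarithms are in base $2$. Measures on $A^\Z$ are shift-invariant probability measures, and \emph{Bernoulli measures always have full support}. The weak-$*$ topology is given by the distance
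\[d(\nu,\nu')=\sum_{n\geq1}2^{-n}\max_{v\in A^n}\bigl|\nu([v])-\nu'([v])\bigr|.\]
We write $d_i$ for the sum of the first $i$ terms, and $[\nu,\nu']$ for the segment between two measures. For a nonempty word $w$, let $\widehat w$ be the uniform measure on the orbit of $\cdots www\cdots$. The \emph{entropy} $h(\nu)$ is the infimum over $n$ of $1/n$ times the Shannon entropy of the marginal of $\nu$ on $A^n$. It is upper semicontinuous.

A measure is \emph{computable} if its values on cylinders can be computed to any given precision. It is \emph{limit-computable} if it is the limit of $(\widehat{w_k})$ for a computable sequence of words $(w_k)$. A compact set of measures is \emph{$\Pi_2$-computable} if the closed balls with center $\widehat w$ and rational radius that meet it form a $\Pi^0_2$ set. See~\cite{HS} for these notions.

\subsection{Cellular Automata and $\mu$-Limit Sets}

A CA is a continuous map $F:A^\Z\to A^\Z$ commuting with the shift. It is \emph{reversible} if it is bijective. Let $\V(F,\mu)$ be the set of accumulation points of $(F^t\mu)_t$. The \emph{$\mu$-limit set} $\Lambda_\mu(F)$ is the subshift whose language is
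\[L_\mu(F)=\{v : F^t\mu([v])\not\to0\}.\]
Surjective CA preserve entropy (see~\cite{KT}). With upper semicontinuity this gives the following.

\begin{lemma}\label{lem:entropy}
If $F$ is surjective, then $h(\nu)\geq h(\mu)$ for all $\nu\in\V(F,\mu)$.
\end{lemma}

\subsection{Reversible Computation}

A Turing machine is \emph{reversible} if each of its configurations has at most one successor and at most one predecessor. It \emph{blocks} when there is no successor.

\begin{lemma}\label{lem:lmt}
Let $g$ be a partial map that takes a read-only word $s$ and a binary word $w$ to a binary word of length $|w|$ or $|w|+1$. Assume that $g$ is injective in $w$ for each $s$, and that $g$ and its domain are computable in space $O(|w|)$. Write $s$ on one track of a finite tape, and $w$ at the right end of an otherwise blank work track.

Some reversible machine replaces $w$ by $g(s,w)$, and blocks if this is undefined or if it lacks room. Apart from a bounded number of marks, it writes only in the last $O(|w|)$ cells. The last $|w|$ work symbols stay non-blank. The work alphabet does not depend on $g$.
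\end{lemma}
\begin{proof}
By~\cite{LMT}, a deterministic computation can be done reversibly in the same space, up to a constant factor, if the input is kept. The simulation tours the configuration graph. Its alphabet depends only on that of the simulated machine, which we may fix in advance. The inverse of $g(s,\cdot)$ is computable in linear space by exhaustive search. As in~\cite{Ben}, compute $g(s,w)$ on a second track, erase $w$ by running the machine for the inverse backwards, and exchange the two tracks.
\end{proof}

\section{A Reversible Construction Toolbox}\label{sec:constr}

All our results rest on the next theorem, in which $\mu$ need not be computable.

\begin{theorem}\label{thm:main}
Let $\mu$ be a Bernoulli measure on $A^\Z$, let $(w_k)$ be a computable sequence of nonempty words, and let $\K$ be the set of accumulation points of $(\widehat{w_k})$. Assume that $h(\nu)\geq h(\mu)$ for all $\nu\in\K$, and that some word $u_0$ has measure zero for all $\nu\in\K$. Then there is a reversible CA $F$ on $A^\Z$ such that
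\[\K\ \subseteq\ \V(F,\mu)\ \subseteq\ \bigcap_n\overline{\bigcup_{k\geq n}[\widehat{w_k},\widehat{w_{k+1}}]}.\]
\end{theorem}

\subsection{Overview}

A random configuration contains machines of all ranks, and those of higher rank are much rarer. A machine moves to the right and swallows whatever it meets, including other machines. It cuts what it swallows into blocks and leaves an injective recoding of each block behind it. The more compressible a block is, the closer its image is to the target measure. When the machine reaches the flag left by another machine of its rank, it stops and runs a long counter. A machine of the next rank swallows it before the counter overflows.

Sections~\ref{sub:tokens} to~\ref{sub:program} define the CA. The analysis has four parts.
\begin{itemize}
\item Histories and walls (Sections~\ref{sub:history} and~\ref{sub:walls}): \emph{although machines run in both directions of time, each configuration can be obtained by running them forward, one after the other.}
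\item Digestibility (Section~\ref{sub:digest}): \emph{whatever the machines of lower rank have done, the result can be recoded.}
\item Covering (Section~\ref{sub:cover}): \emph{the machines of each large rank recode almost the whole line.}
\item Conclusion (Section~\ref{sub:proof}): \emph{most blocks can be compressed to rate $h(\mu)+o(1)$, so their images approach the target.}
\end{itemize}

\subsection{Tokens and Heads}\label{sub:tokens}

Put $h=h(\mu)$. The hypotheses imply $h<\log|A|$. Choose $n>|u_0|$ and $0<\gamma<1/8$ with $(1-1/n)\log|A|\geq h+4\gamma$, and let $u=0^n1u_01$. Two occurrences of $u$ cannot overlap, and $u$ has measure zero for all $\nu\in\K$. For a large integer $b$, let $Y$ be the set of words of length $b$ that avoid $u$. Every word with a $1$ at each $n$-th position avoids $u$, so
\begin{equation}\label{eq:Y}
\log|Y|\geq(h+4\gamma)b.
\end{equation}

Consider the words of length $b$ of the form $uuzuz'u1$, where $z$ and $z'$ are nonempty and avoid $u$. Each has exactly four occurrences of $u$ and contains $uu$ only as a prefix. Its last $u$ is followed by $1$, whereas $u$ begins with $0$. Hence two such words cannot overlap. None of them occurs in a concatenation of words of $Y$, because $uu$ does not. With $k=4|u|+1$, there are at least $(b-k-1)|A|^{-k}|Y|$ of them.

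Let $W$ be the product of a fixed \emph{work} alphabet (that of Lemma~\ref{lem:lmt}, with a few marks added) and the \emph{counter} alphabet $\{\text{none},0,1\}$. For large $b$ we can select distinct words of the above form, called \emph{tokens}, and give them the following names:
\begin{itemize}
\item \emph{cells} $\Lc(c)$ and $\Rc(c)$, for $c\in Y\times W$;
\item \emph{bricks} $\blacksquare_y$ and \emph{caps} $\blacktriangle_y$, for $y\in Y$;
\item $\langle$, $\rangle$, $+$, $-$, $\mathbf0$, $\mathbf1$ and $*$.
\end{itemize}
A \emph{letter} is either a token, of \emph{weight} $b$, or a \emph{plain} symbol of $A$, of weight $1$. Since tokens do not overlap, every configuration is cut into letters by a local rule. The sequences of letters obtained in this way are exactly the \emph{legal} ones, in which no run of plain letters spells a token.

We will use a finite set of states $q$, each with a \emph{spare weight} $0\leq r(q)<2b$. A \emph{head} in state $q$ is a word
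\[[q]=\langle\ \pm\ \mathrm{code}(q)\ 1^{r(q)}\ \rangle .\]
Here $\pm$ is its \emph{sign}, $\mathrm{code}(q)$ is a word over $\{\mathbf0,\mathbf1\}$, and the $1$'s are plain. All heads contain the same number $H$ of tokens. The constant $H$ is large and is chosen last.

\subsection{The Cellular Automaton}\label{sub:ca}

The program will be a finite set of rewriting rules. Each preserves total weight and belongs to one of three classes.
\begin{enumerate}
\item \emph{Biting:} $[p]\tau\to[q]\bar\tau$, where $\tau$ is a token. Here $\bar\tau=\tau$ if $\tau$ is $\rangle$, and $\bar\tau=*$ otherwise.
\item \emph{Computing:} $[p]\to[q]$, \ $[p]\Rc(c)\to\Lc(c')[q]$, \ $\Lc(c)[p]\to[q]\Rc(c')$.\\
\emph{Creating:} $[p]\to\Lc(c)[q]$.\\
\emph{Swallowing:} $[p]\tau\to[q]$, where $\tau$ is plain, or $*$, or $\rangle$.
\item \emph{Emitting:} $\Lc(y,w)[p]\to e[q]$, where $e$ is $\blacksquare_y$, $\blacktriangle_y$, or the $b$ plain letters of $y$.
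\end{enumerate}
The rules will be those of a reversible machine: at a given head there occurs at most one left-hand side and at most one right-hand side. The \emph{window} of a rewriting is the interval of sites that it occupies.

\begin{lemma}\label{lem:disjoint}
An occurrence of a right-hand side is disjoint from every other head, and from every other occurrence of a right-hand side.
\end{lemma}
\begin{proof}
Heads do not overlap, because of their brackets. To the right of its head, a right-hand side can only have an $\Rc$ cell, $*$ or $\rangle$. To the left it can only have an $\Lc$ cell, a brick, a cap, or plain letters followed by $\langle$. These two lists are disjoint, and in those positions none of these letters can belong to a head.
\end{proof}

A \emph{redex} is a left-hand side whose head has sign $+$, or a right-hand side whose head has sign $-$. Rewriting it means replacing it by the other side of its rule and changing the sign. In the first case this is a \emph{forward step}, and in the second a \emph{backward step}. A redex of class $1$ is \emph{active} if its head is not immediately preceded by $\rangle$. A redex of class $2$ or $3$ is \emph{active} if rewriting it alone gives a legal sequence.

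Let $J_i$ rewrite all the active redexes of class $i$, and let $S$ change the sign of every head. We define
\[F=S\circ J_3\circ J_2\circ J_1.\]

\begin{lemma}
The maps $J_1$, $J_2$, $J_3$ and $S$ are involutive CA. Hence $F$ is reversible.
\end{lemma}
\begin{proof}
This is clear for $S$. For each $J_i$ we check that the active windows are disjoint, and that rewriting one of them leaves the set of active windows unchanged.

Rules of class $1$ do not change the plain letters or the occurrences of $\rangle$. Outside its own head, such a rule changes only a letter that follows a $\rangle$. A head that is not preceded by $\rangle$ contains no such letter. So these heads are neither created nor destroyed, and each of them, together with the next letter, is changed only by its own redex.

Both sides of a rule of class $2$ begin with an $\Lc$ cell or $\langle$, and end with neither. So the windows are disjoint and meet no other head. For the same reason, rewriting one never supplies or removes a letter required by a neighboring head. Legality is at stake only when a plain letter is put back after a head. It then depends on the run of plain letters that follows, which no other window meets.

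Both sides of a rule of class $3$ end with $\rangle$. The letters that such a rule reads to the left of its head lie in no other window. Neither does the run of plain letters that precedes them and decides legality.
\end{proof}

Thus a head with sign $+$ makes one forward step per unit of time and keeps its sign, as long as it has an active redex and is left alone. When it has none, it starts running backwards.

\subsection{The Program}\label{sub:program}

Let $n_i=2^{100^i}$, so that $n_{i+1}=n_i^{100}$. Let $\pi_i=\widehat{w_k}$, where $w_k$ is the last word that a fixed enumeration of the sequence produces within $i/2$ steps (the first word, if it produces none). Along even $i$, the measures $\pi_i$ run through $(\widehat{w_k})$ in order, with repetitions.

\subsubsection{Rounds}

A head works on a \emph{zone}, made of $\Lc$ cells on its left and $\Rc$ cells on its right. We count the head, and a letter it has just bitten, as part of the zone. The work is divided into \emph{rounds}. A round starts at the right end of the zone and has three stages, which use disjoint sets of states.
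\begin{enumerate}
\item A sweep to the left and back checks the format. The work track must be blank except for a mark at each end and a delimited binary word, the \emph{register}, at the right end. A fixed field of the register must equal the spare weight $r$ of the head.
\item The machine of Lemma~\ref{lem:lmt} updates the register by a map $g$ described below. Its read-only input is the counter track of the zone.
\item At most one of the following instructions is executed, as specified by the register.
\begin{itemize}
\item \textsc{Take}: swallow the next letter, after biting it if it is a token, and write it in the register. This adds its weight to $r$. The letter counts as \emph{taken} as soon as it is bitten or swallowed.
\item \textsc{Create}: subtract $b$ from $r$, create a cell, move a word of $Y$ from the register into it, and shift the register one cell to the right.
\item \textsc{Emit}: turn the leftmost cell into a brick, a cap, or plain letters.
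\item \textsc{Tick}: increment the binary number formed by the counter bits of the zone.
\end{itemize}
\end{enumerate}
Stages $1$ and $3$ consist of a bounded number of reversible sweeps between marks. The head blocks whenever a test fails or an operation is impossible, for instance when the counter overflows. No stage alters the word of $Y$ stored in a cell.

\subsubsection{Recoding}

A letter is \emph{hard} if it is a brick, or a cell with a non-blank work symbol. A \emph{record of level $i$} is a triple $\rho=(r_0,c_0,v)$, where $0\leq r_0<b$, $0\leq c_0\leq n_{i-1}^8$, and $v$ is a word of letters. It is \emph{complete} if $r_0$ plus the weight of $v$ reaches $bn_i$, and does so only with the last letter of $v$.

Fix a universal machine. Let $K_i(\rho)$ be the length of a shortest program that outputs $\rho$ within space $n_i^2$.

\begin{definition}
A complete record $\rho$ of level $i$ is \emph{digestible} if it has a letter that is not hard and $K_i(\rho)\leq n_i\log|Y|-1$.

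List the digestible records by increasing $K_i$. List the words $v\in Y^{n_i}$, seen as words over $A$, by increasing $d_i(\widehat v,\pi_i)$. Break ties lexicographically. The map $E_i$ sends the $k$-th record to the $k$-th word.
\end{definition}

There are fewer than $|Y|^{n_i}$ digestible records, so $E_i$ is a well-defined injection. It is computable in space $O(n_i^2)$ by exhaustive search.

\emph{Recoding at level $i$} is the following loop. It starts with a record that has no letter and a queue of $n_i$ words of $Y$. If $r<b$, \textsc{Take} a letter and append it to the record. If $r\geq b$, \textsc{Create} a cell with the next word of the queue. When the queue is empty, the record $\rho$ is complete. If $\rho$ is digestible, the queue becomes $E_i(\rho)$ and $\rho$ is replaced by a new record. In a new record, $r_0$ is the current spare weight, and $c_0$ is the number of consecutive bricks just taken at this level, capped at $n_{i-1}^8$.

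\subsubsection{Phases}

The register holds an even \emph{rank} $j\geq2$, a phase, a record, a queue, and two integers $a$ and $e$. Put $N=n_{j-1}$ and $Z_j=n_{j+2}^6$. The cells of the zone are numbered from $e+1$ to $a$, so \textsc{Create} increments $a$ and \textsc{Emit} increments $e$. A cell carries a counter bit exactly when its number is a multiple of $n_{j+2}$. All counter bits are $0$ until the last phase.

\begin{description}
\item[Growth.] The register has length $N^3$, $e=0$, and $a\geq N^4$. Recode at level $j-1$ until $a=Z_j$. Block if a complete record is not digestible.
\item[Flag.] Emit $2N^8$ bricks and then a cap. These letters form the \emph{flag}.
\item[Moult.] Lengthen the register, one symbol per round, up to length $n_j^3$. Set the current record aside for good, start a new one, and pad the queue to $n_j$ words with a fixed word.
\item[Work.] Recode at level $j$, and \textsc{Emit} plain letters after each \textsc{Create}. The emitted letters form the \emph{trail}. \emph{Stop} if a complete record is not digestible, or if the last letters taken at this level are $N^8$ bricks and a cap, or if $a=2^{n_j}$.
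\item[Sleep.] After stopping, \textsc{Tick} at every round.
\end{description}

The map $g$ performs one step of this program. It is undefined unless the register is well formed for its phase and agrees with the length of the zone and with its counter track. It is computable in space linear in the register.

Each step can be undone from the register and the counter track. During recoding, the record tells which operation came last, and $E_i$ is injective. The beginning of a phase is recognized from $a$, $e$, the record and the length of the register. The beginning of sleep is recognized by the counter being zero. So Lemma~\ref{lem:lmt} applies to $g$.

For large $j$ the data fit in the register and the computation fits in the zone. The program then blocks only during growth or when the counter overflows. A round with a register of length $m$ takes $2^{O(m)}$ steps. This completes the definition of $F$, apart from the choice of $b$ and $H$.

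\subsection{Putting Histories in Order}\label{sub:history}

From now on $x$ is a random configuration of law $\mu$. Take the union of the intervals of length $b$ on which $x$ reads a token or a word of $Y$, and fill in its gaps of length at most $3b$. The maximal intervals of the resulting set are the \emph{clusters}.

Whether a site lies in a cluster depends only on $x$ within distance $5b$ of it. The probability of this event decays exponentially with $b$, and we fix $b$ so that it is below $1/4$. By independence, there is $c>0$ such that
\begin{equation}\label{eq:cluster}
\text{any $m$ given sites all lie in clusters with probability at most }2^{-cm}.
\end{equation}
Almost surely the clusters are finite, and $x$ has arbitrarily long stretches without tokens in both directions. Up to any given time, the line then splits into finite intervals that do not interact. So we may treat the evolution as a finite sequence of single rewritings and sign changes.

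In the next lemma, rules are applied to sequences of letters regardless of signs and legality, and the sign of a head may be changed at will.

\begin{lemma}\label{lem:history}
At every moment of the evolution there is a sequence of letters $x^\circ$ with the following properties.
\begin{enumerate}
\item $x^\circ$ is obtained from $x$ by backward steps whose windows lie in clusters.
\item The current configuration is obtained from $x^\circ$ by running the heads of $x^\circ$ forward, each for some number of steps, one head after the other from right to left.
\end{enumerate}
A head keeps the steps it has made in this description as long as it makes no backward step in the evolution.
\end{lemma}
\begin{proof}
We maintain $x^\circ$ and a list of forward steps leading from it to the current configuration. A forward step of the evolution is appended to the list.

Consider a backward step, with window $\omega$. If no window of the list meets $\omega$, apply the backward step to $x^\circ$. Otherwise let $f$ be the last step of the list whose window meets $\omega$. Just after $f$, the right-hand side on $\omega$ is already present, and it overlaps the one written by $f$. By Lemma~\ref{lem:disjoint} they are the same. So the backward step undoes $f$, and we delete $f$ from the list. In both cases the remaining steps are still applicable.

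By Lemma~\ref{lem:disjoint}, forward steps create no heads and backward steps destroy none. Suppose that a step in the list is immediately followed by a step of a head further to the right. The second window is disjoint from the first, because it extends to the left of its head by at most an $\Lc$ cell. So the two steps commute, and the list can be sorted as in item~2.

We prove by induction that the backward steps applied to $x^\circ$ stay in clusters. Assume this so far. Then all tokens lie in clusters, and so do all heads, because short gaps were filled. It remains to consider a plain word $y\in Y$ just before a head. Every left-hand side begins with a token, so every maximal interval of rewritten sites begins with a token. Hence, if the first site of $y$ has never been rewritten, no site of $y$ has, and $x$ reads $y$ there. Otherwise that site and the head both lie in clusters and are at distance $b$. In both cases $y$ lies in a cluster.
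\end{proof}

We call this description the \emph{history} at that moment. The heads of $x^\circ$ are the \emph{machines}. Each belongs to a fixed cluster, of length at least $H$, and is \emph{born} at the left end of that cluster. The \emph{predecessors} of a machine are the machines to its right, which run before it. Its \emph{front} is the last site of the last letter it has taken. All these notions, and those below, refer to the history.

A machine is \emph{checked} once it has completed stages $1$ and $2$ of a round from the beginning. From then on it has a rank, stays in its zone, and follows the program. Before that it executes at most one instruction. A letter taken by an unchecked machine is said to be taken at level $0$. A machine is \emph{mature} once it has gone through the whole flag phase while checked.

\begin{lemma}\label{lem:confine}
Let $H$ be large enough, and let $X$ be a machine whose cluster has length $\ell$.
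\begin{enumerate}
\item $X$ alters no site to the left of its cluster. Until it is checked, it stays within distance $b$ of its cluster.
\item If $X$ is checked and has rank $j$, then $\ell\geq n_{j-1}^4$. If moreover $\ell<Z_j/2$, then $X$ is first checked during growth, and it stays within distance $O(Z_j)$ of its cluster until it is mature.
\item Until it is mature, $X$ stays within distance $2^{\sqrt\ell}$ of its cluster.
\item $X$ alters a brick, or a letter written by a predecessor, only by taking it.
\end{enumerate}
\end{lemma}
\begin{proof}
A checked machine walks only in its zone. An unchecked one walks only over the $\Lc$ cells on its left and the $\Rc$ cells on its right, and takes at most one letter. By induction on the machines, the $\Rc$ cells written by its predecessors lie beyond the head of the last of them. That head is intact and cannot be passed with one take. This gives items~1 and~4.

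When $X$ is first checked, its zone has at least $n_{j-1}^4$ cells, and at least $Z_j/2$ cells if growth is over. Item~2 follows. If $X$ is first checked during growth, then $Z_j$ is bounded by a fixed power of $\ell$. Otherwise $X$ creates at most $2^{n_j}$ cells, and $\ell\geq Z_j/2\geq4n_j^2$. Since $\ell\geq H$, item~3 holds in both cases.
\end{proof}

\subsection{Walls and Flags}\label{sub:walls}

A \emph{wall of order $i$} is a run of $4n_i$ hard letters. We use two observations.
\begin{itemize}
\item Up to any take at level $i\geq1$, a machine has taken at most $3n_i$ consecutive hard letters. Indeed, a record of level $i$ has at most $n_i$ tokens, and a complete record of hard letters is not digestible. This gives the bound $2n_i+2n_{i-1}+1$.
\item After a take at level $i\geq1$, the zone of a machine always contains a wall of order $i$. Indeed, the register occupies at least $n_i^3$ hard cells, interrupted only by the head and, during a shift, by one gap.
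\end{itemize}

\begin{lemma}\label{lem:wall}
The following hold in every history.
\begin{enumerate}
\item Let $v$ be a word present after some machine has run, made of bricks and of letters written by machines. If $v$ contains a wall of order $i$, then its last letter can only be taken at a level greater than $i$.
\item A letter left by a mature machine of rank $j$ to the right of its cap can only be taken at a level greater than $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove item~1 by induction on the position, in the history, of the step that takes the last letter of $v$. By Lemma~\ref{lem:confine}, the letters of $v$ are taken from left to right. Let $X_1$ be the machine that takes the first one. Let $X_{s+1}$ be the first machine after $X_s$ whose front reaches the final front of $X_s$. End with the machine $X_k$ that takes the last letter of $v$. Every letter of $v$ is taken by one of these machines. Let $i_s$ be the level of the last take of $X_s$, where for $s=k$ we stop at the last letter of $v$.

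We claim that $i_1<\dots<i_k$. If $i_s\geq1$, then $X_{s+1}$ takes the last letter of the zone of $X_s$. This zone contains a wall of order $i_s$, so the induction hypothesis applies. If $i_s=0$, then $X_{s+1}$ has to take all the letters from the initial position of the head of $X_s$ to its front. There are at least two of them, so $i_{s+1}\geq1$. This proves the claim.

If $i_k\leq i$, these machines take at most $1+3(n_1+\dots+n_i)<4n_i$ letters of the wall, a contradiction.

For item~2, let $v$ run from the first brick of the flag to the given letter. Define $X_1,\dots,X_k$ as above, and suppose that $i_k\leq j$. Put $N=n_{j-1}$. The machines $X_1,\dots,X_{k-1}$ take fewer than $4N$ bricks of the flag, and $X_k$ takes at most $3N$ at levels below $j$. So $X_k$ takes at least $N^8$ bricks and then the cap at level $j$. It stops there, a contradiction.
\end{proof}

For even $j$, put $T_j=2^{n_j^4}$.

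\begin{lemma}\label{lem:forward}
Let $j$ be large, and let $X$ become a mature machine of rank $j$. Up to time $T_{j+2}$, and as long as no letter left by $X$ to the right of its cap is taken, $X$ makes exactly one forward step per unit of time.
\end{lemma}
\begin{proof}
Emitting the cap is a forward step, so $X$ has sign $+$ at the next time. Its zone is intact. When it bites, its head is preceded by a cell. Its emissions are legal, because its trail is a concatenation of words of $Y$ preceded by a token. Its counter has at least $n_{j+2}^5/3$ bits, so it does not overflow.
\end{proof}

\subsection{Digestibility}\label{sub:digest}

Put $\kappa=10^7$. We fix $H$ large enough for Lemma~\ref{lem:confine}, for the bound~\eqref{eq:cost} below, and so that
\[\sum_{\ell\geq H}\ell^\kappa2^{-c\ell}\leq\gamma/2,
\qquad (2^{\sqrt\ell+1}+\ell+1)\,2^{-c\ell}\leq1/2\quad\text{for all }\ell\geq H.\]
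In this section $i$ is a large level, of either parity, and $N=n_{i-1}$.

\begin{definition}
An interval $J$ is \emph{$i$-typical} if the following hold, with clusters truncated to $J$, for every site $z\in J$ and every interval $I\subseteq J$ of length $b(n_i+2)$.
\begin{itemize}
\item[(T1)] All clusters are shorter than $N^7$.
\item[(T2)] For each $\ell\geq H$, fewer than $N^6$ clusters of length $\ell$ are within distance $2^{\sqrt\ell}$ of $z$.
\item[(T3)] Clusters cover at most half of $I$. The sum of $\min(\ell^\kappa,N^{16})$ over the clusters of length $\ell\geq H$ inside $I$ is at most $\gamma|I|+2N^{16}$.
\item[(T4)] The empirical distribution of the symbols of $x_I$ has entropy at most $h+\gamma$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:typical}
An interval of length at most $20\cdot2^{N^5}$ is $i$-typical with probability at least $1-2^{-N^5}$.
\end{lemma}
\begin{proof}
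By~\eqref{eq:cluster}, (T1) fails at a given position with probability at most $2^{-cN^7}$. For given $z$ and $\ell$, sum over the positions of $N^6$ disjoint intervals of length $\ell$. By~\eqref{eq:cluster} and the choice of $H$, (T2) fails with probability at most $2^{-N^6}$.

For (T3), attach $\min(\ell^\kappa,N^{16})$ to each site where a cluster of length $\ell\in[H,N^7)$ begins, and $0$ to the other sites. These variables have mean at most $\gamma/2$, and they are independent along each residue class modulo $3N^7$. Since $|I|\geq N^{100}$, Hoeffding's inequality shows that their sum over $I$ exceeds $\gamma|I|$ with probability at most $2^{-N^{60}}$. The term $2N^{16}$ accounts for truncated clusters. The same inequality handles the first part of (T3), and (T4). A union bound concludes.
\end{proof}

\begin{lemma}\label{lem:digest}
Let $J$ be $i$-typical, let $I\subseteq J$ have length $b(n_i+2)$, and let $X$ be a machine in any history. Consider the predecessors of $X$ born at or before the right end of $I$. Assume that their clusters lie in $J$, and that none of them is a mature machine of rank $i$. Let $v$ be the word on $I$ after the predecessors of $X$ have run.

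Then every complete record of level $i$ whose letters form a factor of $v$ is digestible. If $i$ is even, $v$ does not contain $N^8$ bricks followed by a cap.
\end{lemma}
\begin{proof}
Only the predecessors named in the statement affect $I$. By (T1) and Lemma~\ref{lem:confine}, the checked ones have rank at most $i$, and those of rank $i$ are in the growth or flag phase. So they recode at levels below $i$, with registers of length at most $N^3$.

\emph{Machines coming from the left.} Let $z$ be the left end of $I$. Call a machine \emph{near} if its cluster, of length $\ell$, is within distance $2^{\sqrt\ell}$ of $z$, and \emph{far} otherwise. By (T1) and (T2), at most $N^{20}$ machines are near. List the predecessors born before $z$ whose front reaches $z$, in the order in which they run. A far machine in this list is mature, and its cap is to the left of $z$. By Lemma~\ref{lem:wall}, the next machine in the list has a higher rank. So at most $i$ consecutive machines of the list are far. Altogether $O(iN^{20})$ machines born before $z$ affect $I$.

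\emph{The cost of one machine.} Suppose we know the word on $I$ before a given machine runs. To compute the word after its run, the following data suffice:
\begin{itemize}
\item the letters within distance $b$ of its cluster when it is first checked, or at the end of its run if it never is;
\item its register and position when it enters $I$, if it comes from the left;
\item the final positions in $I$ of its flag, its head and the ends of its zone;
\item its final head, its non-blank work symbols and counter bits in $I$, and the letters within distance $O(H)$ of the ends of $I$.
\end{itemize}
Indeed, running the program on the letters of $I$ gives the words of $Y$ stored in the cells that the machine creates. The data then say in which form these words appear.

A machine of rank $j$ has $O(n_{j+2}^5)$ counter bits, and only $O(1)$ of them lie in $I$ if $j+2\geq i$. So the data take at most $N^9$ bits. If we give positions relative to the cluster, of length $\ell$, they also take $O(\ell+n_{j+2}^5)=O(\ell^{2\cdot10^6})$ bits, with a constant independent of $H$. The same two bounds hold for the number of sites where the machine leaves hard letters. Therefore a cluster of length $\ell\geq H$, with its content in $x^\circ$ and all its machines, costs at most
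\begin{equation}\label{eq:cost}
\min(\ell^\kappa,N^{16}).
\end{equation}
Shorter clusters contain no machine and are the same in $x^\circ$ as in $x$.

\emph{Digestibility.} By (T4), the word $x_I$ is described by its symbol counts and its index among the words with these counts, in $(h+\gamma)|I|+O(\log|I|)$ bits. It determines the clusters, except near the ends of $I$. Adding the costs above and using (T3), any record $\rho$ as in the statement satisfies
\[K_i(\rho)\leq(h+2\gamma)|I|+N^{30}.\]
The decoding uses space $O(n_i)$, as allowed. By~\eqref{eq:Y}, this bound is less than $n_i\log|Y|-1$. Hard letters occupy at most $(1/2+\gamma)|I|+N^{30}$ sites of $I$, so $\rho$ has a letter that is not hard.

\emph{Flags.} A brick outside the clusters belongs to the flag of a checked machine. What remains of such a flag is followed by the cap or the zone of that machine. By (T1), $N^8$ bricks followed by a cap would therefore include more than $N^8-N^7$ bricks of one finished flag. Its machine would be mature of rank $i$.
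\end{proof}

\subsection{Covering the Line}\label{sub:cover}

Let $j$ be large and even, and put
\[N=n_{j-1},\qquad M_j=2^{N},\qquad L_j=2^{N^5}.\]
Every fixed power of $N$, such as $Z_j$ or $n_{j+7}$, is negligible compared with $M_j$. Also $M_j\ll L_j\ll T_j\ll M_{j+2}$.

A \emph{seed} of rank $j$ is a fixed word with three parts. It begins with $4N$ bricks. Then comes a zone of $N^4$ cells, with a head of sign $+$, ready to start the growth phase of rank $j$. It ends with a fixed power of $u$ of length at least $20b$. An occurrence of the seed is \emph{lucky} if the interval of length $2bZ_j$ that starts just after its head is $(j-1)$-typical.

Let $G_j$ be the event that:
\begin{itemize}
\item[(a)] no cluster of length at least $n_{j+1}^4$ meets $[-T_j^2,T_j^2]$;
\item[(b)] $[-5L_j,5L_j]$ is $j$-typical;
\item[(c)] $[-2L_j,-L_j]$ contains a lucky seed of rank $j$;
\item[(d)] no cluster of length at least $N^4$ meets $[-4M_j,4M_j]$.
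\end{itemize}

\begin{lemma}\label{lem:G}
For large $j$, $\mu(G_j)\geq1-2^{-n_{j-1}}$.
\end{lemma}
\begin{proof}
Use~\eqref{eq:cluster} for (a) and (d), and Lemma~\ref{lem:typical} for (b). A seed occurs at a given position with probability $2^{-O(N^4)}$. The clusters after its head are the same as if the preceding $5b$ sites were covered by further copies of $u$. So, as far as luck is concerned, conditioning on the seed amounts to conditioning on a word that does not depend on $j$. By Lemma~\ref{lem:typical}, the seed is lucky with conditional probability at least $1/2$. The interval in (c) has room for $L_j/O(Z_j)$ independent trials.
\end{proof}

\begin{prop}\label{prop:cover}
On $G_j$ there is a machine $X_j$ of rank $j$, born in $[-3L_j,-4M_j]$, such that:
\begin{enumerate}
\item $X_j$ becomes mature, with its flag to the left of $-3M_j$, and then makes only forward steps until time $T_j$, its trail being left intact;
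\item at time $T_j$, this trail covers $[-M_j,M_j]$ with the images under $E_j$ of consecutive records;
\item until time $T_j$, no other machine takes a letter in $[-2M_j,2M_j]$ at level $j-1$ or above.
\end{enumerate}
\end{prop}
\begin{proof}
At time $t$ a machine is within distance $O(t)$ of its cluster. So, by (a), only machines of rank at most $j$ are involved until time $T_j$. By Lemmas~\ref{lem:wall} and~\ref{lem:forward}, every mature machine of rank $j$ born in $[-4L_j,4L_j]$ moves forward until time $T_j$, and its trail stays intact. By (b) and Lemma~\ref{lem:confine}, a machine of rank $j$ born there is mature before it takes a letter at level $j$, and its flag lies within distance $O(Z_j)$ of its birthplace.

\emph{A mature machine appears early.} Put $t_0=2^{N^4}$ and consider the lucky seed. As long as its last brick is not taken, its machine moves forward and its bricks belong to $x^\circ$. By Lemma~\ref{lem:digest} at level $j-1$, this machine does not block. It needs $O(Z_j)$ rounds of $2^{O(N^3)}$ steps each to become mature, which is less than $t_0$. If the last brick is taken earlier, then by Lemma~\ref{lem:wall} it is taken at level $j$. The taker is then a mature machine born within distance $O(t_0)$. In both cases, at time $t_0$ some mature machine $X^0$ of rank $j$ is born in $[-3L_j,-L_j]$.

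\emph{The relay.} At each later time, consider the rightmost mature machine of rank $j$ born in $[-3L_j,4M_j]$. By (d) it is born before $-4M_j$. By Lemma~\ref{lem:digest} at level $j$, it has not stopped unless its front is beyond $3M_j$. It can be replaced, but only by a machine further right, hence at most $4L_j$ times. If it is not replaced, its front reaches $2M_j$ within $O(L_j)$ rounds of $2^{O(n_j^3)}$ steps each. So before time $T_j$ the front of some such machine $X_j$ reaches $2M_j$. Its zone has length $O(Z_j)$, and so does the part of its trail not produced by $E_j$. This gives items~1 and~2.

\emph{Uniqueness.} Let $X$ take a letter in $[-2M_j,2M_j]$ at level $j-1$ or above, so that it has rank $j$. If $X$ were born before $-4L_j$, this would happen after time $t_0$. Then some machine would have passed the cap of $X^0$, contrary to Lemma~\ref{lem:wall}. So by (d), $X$ is born in $[-4L_j,-4M_j]$. It is therefore mature, with its flag to the left of $-3M_j$. If $X\neq X_j$, then at time $T_j$ one of these two machines has passed the cap of the other. This again contradicts Lemma~\ref{lem:wall}.
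\end{proof}

Write $y^j=F^{T_j}(x)$ and $m_j=bn_j$. For $w\in A^{m_j}$ we identify $w$ with the record $(0,0,w)$ made of plain letters.

\begin{lemma}\label{lem:transition}
On $G_j\cap G_{j+2}$, the following hold on the interval $[-M_j,M_j]$.
\begin{enumerate}
\item For $T_j\leq t\leq T_{j+2}$, the configuration $F^t(x)$ agrees with $y^{j+2}$ to the left of some interval of length $O(Z_{j+2})$, and with $y^j$ to the right of it.
\item Except within distance $O(m_{j+2})$ of the ends, $y^{j+2}$ is obtained by cutting $y^j$ into consecutive blocks of length $m_{j+2}$, applying $E_{j+2}$ to each, and translating by $O(m_{j+2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:wall}, the trail of $X_j$ can only be taken at levels above $j$. Its part up to site $M_j$ lies in $[-2M_{j+2},2M_{j+2}]$. So until time $T_{j+2}$, only $X_{j+2}$ can take that part, and the letters further right cannot be taken before it. By Lemma~\ref{lem:forward}, $X_j$ keeps moving forward until the front of $X_{j+2}$ reaches $M_j$. Hence the sites of $[-M_j,M_j]$ ahead of that front still carry $y^j$. Those behind the zone of $X_{j+2}$ carry its trail, which does not change until time $T_{j+2}$. This gives item~1.

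In particular, $X_{j+2}$ reads only plain letters of $y^j$ there. After the first one, its records therefore have $r_0=c_0=0$. The image of a record goes into the cells created while the next record is read. This gives item~2.
\end{proof}

\subsection{Proof of the Theorem}\label{sub:proof}

We first show that the words close to the target outnumber the words of complexity rate close to $h$.

\begin{lemma}\label{lem:count}
For every $\eps>0$ there is $\delta>0$ such that, for large $j$, every $w\in A^{m_j}$ with $K_j(w)\leq(h+\delta)m_j$ is digestible and satisfies $d(\widehat{E_j(w)},\pi_j)\leq\eps$.
\end{lemma}
\begin{proof}
For large $j$, some $\nu\in\K$ is within $\eps/4$ of $\pi_j$. Fix a small $\alpha>0$ and a large multiple $\ell$ of $b$, both depending only on $\eps$. The marginal of $\nu$ on $A^\ell$ is carried by $Y^{\ell/b}$, and its entropy is at least $\ell h(\nu)\geq\ell h$.

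Consider the following words of $Y^{n_j}$. They begin with $\lfloor(1-\alpha)m_j/\ell\rfloor$ blocks of length $\ell$, whose frequencies are a fixed rounding of that marginal. They end with arbitrary words of $Y$. Each such word $v$ satisfies $d(\widehat v,\nu)\leq\eps/4$. By Stirling's formula and~\eqref{eq:Y}, their number is at least
\[2^{\left((1-\alpha)h+\alpha(h+4\gamma)-o(1)\right)m_j}\geq2^{(h+3\alpha\gamma)m_j},\]
uniformly in $\nu$. Take $\delta=2\alpha\gamma$. A word $w$ as in the statement is digestible by~\eqref{eq:Y}, and its position in the list of records is below $2^{(h+\delta)m_j+1}$. So $d_j(\widehat{E_j(w)},\pi_j)\leq\eps/2$, and $d\leq d_j+2^{-j}$.
\end{proof}

Lemma~\ref{lem:digest} allowed a fixed excess over $h$, because it held for all histories. In the actual evolution the excess vanishes, since the work of the small machines is a local function of $x$.

\begin{lemma}\label{lem:sharp}
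For every $\delta>0$ there is $\beta>0$ such that the following holds with probability tending to $1$ as $j\to\infty$ along even integers. With $m=m_{j+2}$, every factor $w$ of length $m$ of $y^j_{[0,(1+\beta)m]}$ satisfies $K_{j+2}(w)\leq(h+\delta)m$.
\end{lemma}
\begin{proof}
Let $I=[0,(1+\beta)m]$, with $\beta$ so small that $(h+\beta)(1+\beta)+2\beta<h+\delta$. Fix a large even $i$. The word $y^i_I$ is computed from $x$ on an interval that is longer by a constant depending on $i$. With probability tending to $1$, it therefore has a description of at most $(h+\beta)|I|$ bits.

For each even $l$ with $i\leq l<j$, we describe $y^{l+2}_I$ given $y^l_I$. Cut $I$ into pieces of length $n_{l+3}$. Suppose that $G_l\cap G_{l+2}$, translated to the left end of a piece, holds. By Lemma~\ref{lem:transition}, $O(n_{l+2})$ bits then suffice for that piece: the position of the blocks, the translation, and the symbols near the ends. We write out the other pieces in full, including the last incomplete one. By Lemma~\ref{lem:G}, the expected cost is
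\[O\Bigl(m\bigl(n_{l+2}/n_{l+3}+2^{-n_{l-1}}\bigr)+n_{l+3}\Bigr).\]
The sum over $l$ is at most $(\eps_i+o(1))m$, where $\eps_i\to0$ as $i\to\infty$. By Markov's inequality, the total cost exceeds $\beta m$ with probability at most $\eps_i/\beta+o(1)$. Selecting the factor costs $O(\log m)$ bits, and decoding takes space $O(m)$. Since $i$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\eps$, take $\delta$ from Lemma~\ref{lem:count} and $\beta$ from Lemma~\ref{lem:sharp}. Let $\ell$ be $n_{j+5}$ or $n_{j+7}$, and consider the blocks of Lemma~\ref{lem:transition} that lie in $[0,\ell)$.

Suppose that such a block has complexity above $(h+\delta)m_{j+2}$. Then the event of Lemma~\ref{lem:sharp} fails when translated to any of the $\lfloor\beta m_{j+2}\rfloor$ sites before the block. By shift-invariance, the expected proportion of such blocks tends to $0$. By Lemma~\ref{lem:count}, the images of the other blocks are within $\eps$ of $\pi_{j+2}$. So the periodic measure of the word $y^{j+2}_{[0,\ell)}$ is within $o(1)$ of $\pi_{j+2}$, in probability.

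Apply this to $j$ and to $j-2$. On the window $B_j=[0,n_{j+5})$, the periodic measures of $y^j$ and $y^{j+2}$ are within $o(1)$ of $\pi_j$ and $\pi_{j+2}$ respectively, in probability. The estimate counts bad blocks. So it also holds uniformly on the subintervals of $B_j$ whose length is at least a fixed fraction of $|B_j|$.

Since $Z_{j+2}=o(|B_j|)$, item~1 of Lemma~\ref{lem:transition} now shows that the periodic measure of $F^t(x)_{B_j}$ is within $o(1)$ of $[\pi_j,\pi_{j+2}]$. This holds in probability, uniformly for $T_j\leq t\leq T_{j+2}$. By shift-invariance, the expectation of that measure is within $o(1)$ of $F^t\mu$. The distance to a segment is a convex function, so
\[d(F^{T_j}\mu,\pi_j)\to0
\qquad\text{and}\qquad
\max_{T_j\leq t\leq T_{j+2}}d\bigl(F^t\mu,[\pi_j,\pi_{j+2}]\bigr)\to0.\]
These two limits give the two inclusions.
\end{proof}

\section{Characterizations}\label{sec:char}

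\subsection{Limit Measures}

We use two results of~\cite{HS}, also stated in~\cite[Section~2]{DH}. First, if $\mu$ is computable, then $(F^t\mu)_t$ is uniformly computable and $\V(F,\mu)$ is $\Pi_2$-computable. Since periodic measures are dense, we can then compute words $v_t$ with
\begin{equation}\label{eq:approx}
d(\widehat{v_t},F^t\mu)\leq2^{-t}.
\end{equation}
Second, every nonempty compact connected $\Pi_2$-computable set of measures equals $\bigcap_n\overline{\bigcup_{k\geq n}[\widehat{w_k},\widehat{w_{k+1}}]}$ for some computable sequence $(w_k)$.

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Clearly 1 implies 2. Lemma~\ref{lem:entropy} and~\eqref{eq:approx} show that 2 implies 3. Theorem~\ref{thm:main}, applied to a computable sequence with $\widehat{w_k}\to\nu$, shows that 3 implies 1.
\end{proof}

\begin{theorem}\label{thm:sets}
Let $\mu$ be a computable Bernoulli measure on $A^\Z$. Let $\K$ be a nonempty compact connected set of measures on $A^\Z$ that all give measure zero to a common word. The following are equivalent:
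\begin{enumerate}
\item $\K=\V(F,\mu)$ for some reversible CA $F$ on $A^\Z$;
\item $\K=\V(F,\mu)$ for some surjective CA $F$ on $A^\Z$;
\item $\K$ is $\Pi_2$-computable and $h(\nu)\geq h(\mu)$ for all $\nu\in\K$.
\end{enumerate}
\end{theorem}
\begin{proof}
Only the implication from 3 to 1 remains. Write $\K$ as the limit of a computable polygonal path. Divide its $k$-th segment into $k$ equal parts, and approximate each division point within $1/k$ by a periodic measure. The new computable sequence has $\K$ as its set of accumulation points, and the distance between consecutive terms tends to $0$. So both bounds in Theorem~\ref{thm:main} equal $\K$.
\end{proof}

\begin{remark}\label{rem:full}
Targets with full support face further obstructions, because a limit measure is invariant under the CA. Let $\nu$ be a non-uniform Bernoulli measure on $\{0,1\}^\Z$. By the correspondence between invariant Gibbs measures and conservation laws~\cite{KT}, a surjective CA that preserves $\nu$ conserves the density of $1$'s. So $\nu$ is reached from no other Bernoulli measure on this alphabet.

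With one more symbol the obstruction disappears. By Theorem~\ref{thm:intro}, every limit-computable measure of positive entropy is then reached, by a reversible CA, from a sufficiently biased Bernoulli measure.
\end{remark}

\subsection{$\mu$-Limit Sets}

Following~\cite{BDPST}, the \emph{persistent language} of a sequence $w=(w_k)$ is
\[L_w=\{v:\widehat{w_k}([v])\not\to0\}.\]
That paper shows that the $\mu$-limit languages of general CA are the languages $L_w$ with $w$ computable. Reversibility adds exactly one condition.

\begin{theorem}\label{thm:mulimit}
Let $\mu$ be a computable Bernoulli measure on $A^\Z$, and let $X\subseteq A^\Z$ be a subshift. The following are equivalent:
\begin{enumerate}
\item $X=\Lambda_\mu(F)$ for some reversible CA $F$ on $A^\Z$;
\item $X=\Lambda_\mu(F)$ for some surjective CA $F$ on $A^\Z$;
\item the language of $X$ is $L_w$ for a computable sequence $w$ such that every accumulation point of $(\widehat{w_k})$ has entropy at least $h(\mu)$.
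\end{enumerate}
\end{theorem}
\begin{proof}
Clearly 1 implies 2. If 2 holds, the sequence in~\eqref{eq:approx} satisfies 3, by Lemma~\ref{lem:entropy}. Assume 3. If $X=A^\Z$, take the identity. Otherwise some word is not in $L_w$, and Theorem~\ref{thm:main} applies. Its first inclusion gives $L_w\subseteq L_\mu(F)$, and its second gives $L_\mu(F)\subseteq L_w$.
\end{proof}

\begin{corollary}\label{cor:sofic}
Let $\mu$ be any Bernoulli measure on $A^\Z$. A transitive sofic shift $X\subseteq A^\Z$ is the $\mu$-limit set of a reversible CA on $A^\Z$ if and only if $h_{\mathrm{top}}(X)\geq h(\mu)$.
\end{corollary}
\begin{proof}
Necessity follows from Lemma~\ref{lem:entropy} and the variational principle. Conversely, the measure of maximal entropy of $X$ is computable and has support $X$. If $X\neq A^\Z$, apply Theorem~\ref{thm:main} to a computable sequence converging to this measure. If $X=A^\Z$, take the identity.
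\end{proof}

For example, on the binary alphabet, a reversible CA can have the golden mean shift as its $\mu$-limit set exactly when $h(\mu)\leq\log\frac{1+\sqrt5}{2}$.

\section{Recap of results}\label{sec:recap}

The table compares what general and reversible CA can reach from a computable Bernoulli measure $\mu$. The middle column allows auxiliary symbols. The right column uses none, and it also holds for surjective CA. In its first two rows the targets are assumed to omit a common word.

\begin{center}\small
\begin{tabular}{l|l|l}
\bfseries Target & \bfseries General CA & \bfseries Added condition if reversible\\ \toprule
Limit measure & limit-computable \cite{HS} & $h(\nu)\geq h(\mu)$ (Thm.~\ref{thm:intro})\\ \midrule
Connected set & $\Pi_2$-computable \cite{HS} & $h\geq h(\mu)$ on the set (Thm.~\ref{thm:sets})\\ \midrule
$\mu$-limit language & $L_w$, $w$ computable \cite{BDPST} & $h\geq h(\mu)$ at limits of $w$ (Thm.~\ref{thm:mulimit})\\ \midrule
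Transitive sofic shift & always \cite{BDS} & $h_{\mathrm{top}}\geq h(\mu)$ (Cor.~\ref{cor:sofic})\\ \bottomrule
\end{tabular}
\end{center}

Three problems are not settled here. The first is to describe the limit measures with full support on a fixed alphabet, where conservation laws come into play. The second is to describe disconnected sets of limit measures, which the results of~\cite{HS} do not cover for general CA either. The third is the case of higher dimensions, since Lemmas~\ref{lem:history} and~\ref{lem:wall} rely on the order of the line.

\end{document}
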